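# A short proof of the variational principle for the Fermi polaron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Griesemer and Linden constructed the two-dimensional Fermi polaron Hamiltonian $H$ as a limit of cutoff Hamiltonians. They proved a variational principle relating its eigenvalues to those of a Birman–Schwinger operator $\phi(E)$, and deduced that the polaron and molecule energies are upper bounds. We give a short, self-contained proof of these results. The main observation is that $(H-E)(H-\tau)^{-1}$ and $\phi(E)$ are the two Schur complements of one operator matrix. The principle then follows by completing a square, and the compactness and injectivity hypotheses of the original theorem are not needed.

## 1. Results

For a self-adjoint operator $T$ bounded below, the min–max values are
$$
\mu_\ell(T)=\inf_{\substack{\mathcal M\subset D(T)\\ \dim\mathcal M=\ell}}\ \max_{\substack{u\in\mathcal M\\ \|u\|=1}}\langle u,Tu\rangle
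=\inf\{s:\operatorname{rank}1_{(-\infty,s]}(T)\ge\ell\},\tag{1}
$$
with $\inf\emptyset=+\infty$. Below the essential spectrum, $\mu_\ell(T)$ is the $\ell$-th eigenvalue, counted with multiplicity.

### 1.1 The abstract theorem

Let $\mathcal H,\mathcal K$ be Hilbert spaces. Let $H_0\ge0$ be self-adjoint on $\mathcal H$, let $A_n:\mathcal H\to\mathcal K$ be bounded, and let $g_n>0$. Put
$$
H_n=H_0-g_nA_n^*A_n,\qquad \phi_n(z)=g_n^{-1}-A_n(H_0-z)^{-1}A_n^* .
$$
Fix $\tau<0$ and write $R_0=(H_0-\tau)^{-1}$, $B_n=A_nR_0$ and $\Phi_n=\phi_n(\tau)$. The hypotheses are those of [GL, Theorem 4.2]:

- **(a)** $B_n\to B$ in norm.
- **(b)** $\Phi_nw\to\Phi w$ for all $w$ in a core $D$ of a self-adjoint operator $\Phi$.
- **(c)** $\Phi_n\ge c>0$ for all large $n$.

For $z\in\rho(H_0)$ put $t=z-\tau$ and $S=1-tR_0$, and define
$$
B_z=BS^{-1},\qquad \phi(z)=\Phi-tBS^{-1}B^*\quad\text{on }D(\Phi).\tag{2}
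$$
Since $(H_0-z)^{-1}=R_0S^{-1}=R_0+tR_0S^{-1}R_0$, we have $A_n(H_0-z)^{-1}\to B_z$, and $\phi_n(z)w\to\phi(z)w$ for $w\in D$. So these are the operators of [GL].

**Theorem A.** *Assume (a)–(c).*

1. *$H_n$ converges in the strong resolvent sense to a self-adjoint operator $H$ with $\min\sigma(H)>\tau$ and*
$$R:=(H-\tau)^{-1}=R_0+B^*\Phi^{-1}B.\tag{3}$$
*If $R_0$ is compact, the convergence is in the norm resolvent sense, $H$ has discrete spectrum, and $\phi(E)$ has discrete spectrum below $c$ for real $E\in\rho(H_0)$.*

2. ***Variational principle.*** *For all $E<\min\sigma(H_0)$ and $\ell\ge1$, the numbers*
$$\mu_\ell(H)-E\qquad\text{and}\qquad\mu_\ell(\phi(E))$$
*are both negative, both zero, or both positive.*

3. *Let $z\in\rho(H_0)$. Then $B_{\bar z}^*$ maps $\ker\phi(z)$ bijectively onto $\ker(H-z)$. Moreover, $z\in\rho(H)$ if and only if $0\in\rho(\phi(z))$, and in that case*
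$$(H-z)^{-1}=(H_0-z)^{-1}+B_{\bar z}^*\phi(z)^{-1}B_z .$$

### 1.2 The Fermi polaron

Let $\Lambda=(2\pi/L)\mathbb Z^2$ with counting measure (the periodic box), or $\Lambda=\mathbb R^2$ with Lebesgue measure (the plane). Integrals are over $\Lambda$, so in the box they are sums. Fix the fermion number $N\ge1$, the impurity mass $M>0$ and the binding energy $E_B<0$. Put $\nu=1+1/M$.

The space $\mathcal H$ consists of the $L^2$ functions $\psi(p;k_1,\dots,k_N)$ that are antisymmetric in the $k_j$. The space $\mathcal K$ consists of the $L^2$ functions $w(q;K)$ that are antisymmetric in $K=(k_2,\dots,k_N)$. Set
$$
H_0=\frac{p^2}{M}+\sum_{j=1}^N k_j^2,\qquad g_n^{-1}=\int\frac{\alpha_n(k)^2\beta_n(-k)^2}{\nu k^2-E_B}\,dk,
$$
$$
(A_n\psi)(q;K)=\sqrt N\int\alpha_n(k)\beta_n(q-k)\,\psi(q-k;k,K)\,dk .
$$
The measurable cutoffs $\alpha_n,\beta_n:\Lambda\to[-1,1]$ are subject to three conditions.

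- **(C0)** $\sup_q\int\alpha_n(k)^2\beta_n(q-k)^2dk<\infty$ for each $n$.
- **(C1)** $\alpha_n,\beta_n\to1$ uniformly on bounded sets. In the box this just means pointwise.
- **(C2)** The functions
$$\gamma_n(q)=\int|\alpha_n(k)|\,\frac{|\beta_n(-k)-\beta_n(q-k)|}{1+k^2+q^2}\,dk$$
are uniformly bounded and tend to $0$ pointwise, or the same holds with $\alpha_n$ and $\beta_n$ interchanged.

By (C0) and Cauchy–Schwarz, $A_n$ is bounded. Also $0<g_n<\infty$ for large $n$.

In the box, $A_n$ is the operator $V_n$ of [GL], and every cutoff allowed in [GL, Theorem 6.1] is allowed here. In the plane, the cutoff of [GL, Section 8] is the case $\alpha_n=\hat\eta(\cdot/n)$, $\beta_n=1$.

**Theorem B.** *Under (C0)–(C2), hypotheses (a)–(c) hold for every sufficiently negative $\tau$, with $D$ the space of compactly supported functions in $\mathcal K$. The operators $B$ and $\Phi$ do not depend on the cutoffs. Hence Theorem A applies, and $H$ and $\phi(z)$ do not depend on the cutoffs.*

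Section 4 deduces the polaron and molecule bounds.

### 1.3 Previous work and what is new

Many-body point interactions in two dimensions were constructed by Dell'Antonio, Figari and Teta [DFT] using quadratic forms, and by Dimock and Rajeev [DR] as resolvent limits. Griesemer and Hofacker [GH] proved norm resolvent convergence for a different approximation, by scaled potentials.

Theorems A and B are due to Griesemer and Linden [GL, Theorems 4.2, 5.3, 6.1, Corollaries 4.6, 5.4, Proposition 5.1], apart from the improvements listed below. The later papers [LM, Mi] rely on their variational principle, and I know of no other proof of it in this setting. For the general theory behind A(3), see Posilicano [Po] and Cacciapuoti, Fermi and Posilicano [CFP]. Related counts of negative eigenvalues are classical in extension theory [DM, GM]. To use those, one must first realize $H$ as an extension of a densely defined symmetric operator and identify its extension parameter.

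The proof of the variational principle in [GL] assumes that $R_0$ is compact and that $\ker B_z^*=\{0\}$. It characterizes $D(H)$, matches the kernels of $H-z$ and $\phi(z)$, and applies meromorphic Fredholm theory. It then proves continuity and strict monotonicity of the eigenvalue branches of $\phi(E)$ and counts their zeros. A separate argument verifies injectivity for the model.

The simplifications here are as follows.

- That whole chain is replaced by the identity (4), applied to the resolvent (3). No information about $D(H)$ or about eigenvectors is used.
- One estimate, (6), gives the uniform bounds on both the diagonal and the exchange part of $\Phi_n$.
- Trial energies are read off from the vector $A_n^*w$, without reordering $\phi(z)$ relative to the Fermi sea or continuing it analytically.

The argument also gives more. The variational principle holds without the two extra hypotheses, so it holds in the plane. In the box, the convergence is in the norm resolvent sense.

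Several ingredients are borrowed. The limit argument for A(1) follows [DR, GL]. The splitting of $\Phi_n$, the Schur-test weight and the trial vectors come from [GL]. For matrices, the lemma below is a consequence of Haynsworth's inertia formula [Ha]. No result of these papers is assumed. We use only textbook facts: the spectral theorem, min–max, the Schur test, and Weyl's theorem on compact perturbations.

## 2. Proof of Theorem A

**Lemma.** *Let $S$ on $\mathcal H$ and $\Phi$ on $\mathcal K$ be self-adjoint, with $S,\Phi\ge c>0$. Let $B:\mathcal H\to\mathcal K$ be bounded, and put*
$$X=S-B^*\Phi^{-1}B,\qquad Y=\Phi-BS^{-1}B^*.$$
*Then $\mu_\ell(X)$ and $\mu_\ell(Y)$ have the same sign for every $\ell$.*

*Proof.* For $u\in D(S)$ put $w=\Phi^{-1}Bu\in D(\Phi)$. Expanding the square gives
$$
\langle u,Xu\rangle=\langle w,Yw\rangle+\|S^{1/2}u-S^{-1/2}B^*w\|^2 .\tag{4}
$$
Suppose that $\langle u,Xu\rangle\le\varepsilon\|u\|^2$ on an $\ell$-dimensional subspace, where $\varepsilon\le c/2$. On that subspace,
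$$\langle Bu,w\rangle=\langle u,Su\rangle-\langle u,Xu\rangle\ge\tfrac c2\|u\|^2,$$
so $C^{-1}\|u\|\le\|w\|\le C\|u\|$ with $C=2\|B\|/c$. The vectors $w$ therefore form an $\ell$-dimensional subspace. By (4), they satisfy $\langle w,Yw\rangle\le\varepsilon\|u\|^2$.

If $\mu_\ell(X)<0$, we can take $\varepsilon<0$ and obtain $\mu_\ell(Y)\le\varepsilon C^{-2}<0$. If $\mu_\ell(X)\le0$, every small $\varepsilon>0$ gives $\mu_\ell(Y)\le\varepsilon C^2$, so $\mu_\ell(Y)\le0$. The converses follow by interchanging $(S,B)$ and $(\Phi,B^*)$. ∎

**Proof of A(1).** Let $n$ be large. Given $f\in\mathcal H$, put $w=\Phi_n^{-1}B_nf$ and $\psi=R_0(f+A_n^*w)$. Then
$$A_n\psi=B_nf+(g_n^{-1}-\Phi_n)w=g_n^{-1}w,$$
so $(H_n-\tau)\psi=f$. Thus the self-adjoint operator $H_n-\tau$ is onto, hence invertible, and its inverse is
$$R_n=R_0+B_n^*\Phi_n^{-1}B_n .$$

By (b) and (c), $\Phi\ge c$, and $\Phi D$ is dense. For $w\in D$,
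$$(\Phi_n^{-1}-\Phi^{-1})\Phi w=\Phi_n^{-1}(\Phi-\Phi_n)w\to0 .$$
Since $\|\Phi_n^{-1}\|\le1/c$, it follows that $\Phi_n^{-1}\to\Phi^{-1}$ strongly. Hence $R_n\to R:=R_0+B^*\Phi^{-1}B$ strongly.

The operator $R\ge R_0$ is positive and injective. So $H:=\tau+R^{-1}$ is self-adjoint, with $H\ge\tau+\|R\|^{-1}$. For nonreal $z$, apply the continuous function $x\mapsto x/(1-(z-\tau)x)$ to the bounded sequence $R_n$. This gives $(H_n-z)^{-1}\to(H-z)^{-1}$ strongly.

If $R_0$ is compact, so are $B=\lim A_nR_0$ and $R$. Then $\Phi_n^{-1}B\to\Phi^{-1}B$ in norm, so the resolvents converge in norm. Finally, $\phi(E)$ is a compact perturbation of $\Phi\ge c$, so it has no essential spectrum below $c$. ∎

**Proof of A(2).** If $E\le\tau$, both numbers are positive, because $\phi(E)\ge\Phi\ge c$.

Let $\tau<E<\min\sigma(H_0)$. Then $t=E-\tau>0$, and $S=1-tR_0$ has a positive lower bound. Apply the Lemma with $\sqrt t\,B$ in place of $B$. By (2) and (3),
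$$
Y=\phi(E),\qquad X=1-tR=f(H),\qquad\text{where } f(x)=\frac{x-E}{x-\tau}.
$$
The function $f$ is continuous and strictly increasing on $(\tau,\infty)$, and $f(E)=0$. By the second formula in (1), $\mu_\ell(X)$ has the sign of $\mu_\ell(H)-E$. ∎

**Proof of A(3).** The equation $(H-z)\psi=f$ means $\psi=R(f+t\psi)$. By (3), this is the system
$$\psi=R_0(f+t\psi)+B^*w,\qquad\Phi w=B(f+t\psi),$$
in which the second equation determines $w\in D(\Phi)$. Solve the first equation for $\psi$ and insert it in the second. This gives the equivalent system
$$
\psi=(H_0-z)^{-1}f+B_{\bar z}^*w,\qquad\phi(z)w=B_zf .\tag{5}
$$
Taking $f=0$ gives the bijection of kernels. If $\phi(z)$ is invertible, (5) gives the resolvent formula.

For the invertibility criterion, put $U=B^*\Phi^{-1}$ and $V=tBS^{-1}$. Then
$$(H-z)R=(1-UV)S,\qquad\phi(z)=(1-VU)\Phi .$$
Now $1-UV$ is invertible if and only if $1-VU$ is, by the identity $(1-VU)^{-1}=1+V(1-UV)^{-1}U$ and its counterpart with $U,V$ interchanged. ∎

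## 3. Proof of Theorem B

Let $\tau\le-1$. In this section, constants $C$ are independent of $n$, $\tau$ and the momenta. Write $\langle k\rangle=(1+k^2)^{1/2}$ and
$$
J(k,q)=\frac1{1+k^2+q^2},\qquad h(k,q)=k^2+\frac{(q-k)^2}M,\qquad e(k)=h(k,q)+K^2-\tau,
$$
where the dependence of $e$ on $(q,K)$ is suppressed. Since $h$ is a positive definite quadratic form, $1/e(k)\le CJ(k,q)$.

The shell $m\le|k|<m+1$ has measure at most $C(m+1)$. Therefore
$$
\int\frac{J(k,q)}{\langle k\rangle}\,dk\le C\sum_{m\ge0}\frac1{m^2+\langle q\rangle^2}\le\frac C{\langle q\rangle}.\tag{6}
$$
By the Schur test with weight $\langle k\rangle^{-1}$, the kernel $J$ defines a bounded operator on $L^2(\Lambda)$.

**Step 1: hypothesis (a).** Define
$$(B\psi)(q;K)=\sqrt N\int e(k)^{-1}\psi(q-k;k,K)\,dk.$$
By Cauchy–Schwarz and $J^2\le J^{1/2}\langle k\rangle^{-3}$, the operator $B$ is bounded and
$$
\|B_n-B\|^2\le C\sup_{k,q}\,|1-\alpha_n(k)\beta_n(q-k)|^2\,J(k,q)^{1/2}.
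$$
This tends to zero by (C1), since $J$ vanishes at infinity.

**Step 2: splitting $\Phi_n$.** The adjoint of $A_n$ is
$$
(A_n^*w)(p;k_1,\dots,k_N)=\frac1{\sqrt N}\sum_{j=1}^N(-1)^{j-1}\alpha_n(k_j)\beta_n(p)\,w(p+k_j;k_1,\dots,\widehat{k_j},\dots,k_N).
$$
Insert this in $\Phi_n=g_n^{-1}-A_nR_0A_n^*$ and separate the term $j=1$. We obtain $\Phi_n=d_n+T_n$, where $d_n$ is multiplication by
$$
d_n(q,K)=g_n^{-1}-\int\frac{\alpha_n(k)^2\beta_n(q-k)^2}{e(k)}\,dk\tag{7}
$$
and
$$
(T_nw)(q;K)=\sum_{j=2}^N\int\frac{\alpha_n(k)\alpha_n(k_j)\beta_n(q-k)^2}{e(k)}\,w(q+k_j-k;K^{j\to k})\,dk .
$$
Here $K^{j\to k}$ is $K$ with $k_j$ replaced by $k$. Moving $k$ into that position produced the sign $(-1)^{j-2}$.

The $j$-th term of $T_n$ leaves $q+k_j$ and the other $k_i$ fixed. In the remaining variable $k_j$, its kernel is bounded in modulus by $J(k,k_j)$. Hence $\|T_n\|\le C$. By dominated convergence, $T_n\to T$ strongly, where $T$ is the same expression without cutoffs. Like each $T_n$, the operator $T$ is bounded and self-adjoint on $\mathcal K$.

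**Step 3: hypothesis (b).** Assume the first alternative in (C2), and put $\theta_n(k)=\alpha_n(k)^2\beta_n(-k)^2\in[0,1]$. Replacing $\beta_n(q-k)$ by $\beta_n(-k)$ in (7) gives
$$
d_n=\int\theta_n(k)\Big[\frac1{\nu k^2-E_B}-\frac1{e(k)}\Big]dk+r_n,\qquad|r_n|\le C\gamma_n(q).\tag{8}
$$
We have
$$h(k,q)-\nu k^2=(q^2-2k\cdot q)/M.\tag{9}$$
So for fixed $\tau$ the bracket in (8) is $O(\langle k\rangle^{-3})$, locally uniformly in $(q,K)$. Thus the $d_n$ are uniformly bounded on bounded sets, and they converge pointwise to
$$
d(q,K)=\int\Big[\frac1{\nu k^2-E_B}-\frac1{e(k)}\Big]dk .
$$
The function $d$ is real, locally bounded and symmetric in $K$. Hence $\Phi:=d+T$ is self-adjoint with core $D$, and $\Phi_nw\to\Phi w$ for $w\in D$.

**Step 4: hypothesis (c).** By (9),
$$
\frac1{e(k)}-\frac1{\nu k^2-\tau}\le\frac{2|k||q|/M}{(\nu k^2-\tau)\,e(k)}\le C|q|\,\frac{J(k,q)}{\langle k\rangle}.
$$
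By (6), the integral of the right side is at most $C$. Together with (8) and $\|T_n\|\le C$, this gives
$$
\Phi_n\ge\int\theta_n(k)\Big[\frac1{\nu k^2-E_B}-\frac1{\nu k^2-\tau}\Big]dk-C .
$$
As $n\to\infty$, the integral converges to the same integral without $\theta_n$. That limit tends to $+\infty$ as $\tau\to-\infty$, by monotone convergence, because $\int(\nu k^2-E_B)^{-1}dk=\infty$. This proves (c) for all sufficiently negative $\tau$.

**Step 5: the second alternative in (C2).** Substitute $k\to-k$ in $g_n^{-1}$, and $k\to q-k$ in the integral in (7). This interchanges $\alpha_n$ and $\beta_n$ and replaces $h$ by $k^2/M+(q-k)^2$. The new form is positive definite and satisfies (9) without the factor $1/M$, so Steps 3 and 4 apply.

The new limit differs from $d$ by the absolutely convergent integral
$$\int\big[e(k)^{-1}-e(q-k)^{-1}\big]\,dk.$$
This vanishes, because the integrand is odd under $k\to q-k$. Thus $B$ and $\Phi$ are the same for all cutoffs. ∎

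**Remark (the boundary condition).** By (5) with $z=\tau$, the domain of $H$ consists of the vectors $\psi=u+B^*w$ with $u\in D(H_0)$, $w\in D(\Phi)$ and
$$\sqrt N\int u(q-k;k,K)\,dk=(\Phi w)(q;K).$$
The computation of Step 2, without cutoffs, gives for almost every $(q,K)$, as $r\to\infty$,
$$
\sqrt N\int_{|k|\le r}(B^*w)(q-k;k,K)\,dk=w\int_{|k|\le r}\frac{dk}{\nu k^2-E_B}-\Phi w+o(1).
$$
So in the plane the condition linking $u$ and $w$ is equivalent to
$$
\sqrt N\int_{|k|\le r}\psi(q-k;k,K)\,dk=\frac\pi\nu\log\Big(\frac{\nu r^2}{|E_B|}\Big)\,w(q;K)+o(1).
$$
This is the Ter-Martirosyan–Skornyakov condition of [GL, Section 8], written without separating the centre of mass.

## 4. The polaron and molecule energies

We now work in the box. Fix a Fermi energy $\epsilon_F>0$, and let
$$F=\{k\in\Lambda:k^2\le\epsilon_F\},\qquad E_0=\sum_{k\in F}k^2 .$$
For $s>-\epsilon_F$ define
$$
G(s,p)=\sum_{k\in\Lambda}\Big[\frac1{\nu k^2-E_B}-\frac{1_{k\notin F}}{h(k,p)+s}\Big].
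$$
From now on $q$ ranges over $F$, and $k,l$ range over $\Lambda\setminus F$. Equations (10) and (11) below are the polaron and molecule equations of the physics literature [Ch, Pa], in the form used in [GL, Section 7].

**Corollary C.**

1. *Let $N=|F|$ and $\lambda>0$. Put $G_q=G(\lambda-q^2,q)$, and let $P(\lambda)$ be the $F\times F$ matrix with entries $G_q\delta_{qq'}-1/\lambda$. If $\mu_\ell(P(\lambda))\le0$, then $\mu_\ell(H)\le E_0-\lambda$. In particular, $\mu_1(H)\le E_0-\lambda$ for every solution of*
$$\lambda=\sum_qG_q^{-1}.\tag{10}$$
*This equation has a largest solution, namely the unique zero of $\mu_1(P(\lambda))$.*

2. *Let $N=|F|+1$ and $\lambda>-\epsilon_F$. Put*
$$e_k=\nu k^2+\lambda,\qquad e_{klq}=\tfrac1M(q-k-l)^2+k^2+l^2-q^2+\lambda,$$
*and $G_{kq}=G(\lambda+k^2-q^2,q-k)$. Suppose that a square-summable family $(x_{kq})$, with $\sigma_k=\sum_qx_{kq}$, solves*
$$G(\lambda,0)+\sum_k\frac{\sigma_k}{e_k}=0,\qquad\frac{1-\sigma_k}{e_k}+G_{kq}x_{kq}+\sum_l\frac{x_{lq}}{e_{klq}}=0\quad\text{for all }k,q.\tag{11}$$
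*Then $\mu_1(H)\le E_0-\lambda$.*

*Proof.* In both cases $E:=E_0-\lambda<\min\sigma(H_0)$, so A(2) applies. By Theorem B we may take $\beta_n=1$ and let $\alpha_n$ be the indicator of the ball of radius $n$.

Let $|p\rangle$ denote the standard basis of $\ell^2(\Lambda)$, let $a_p^*$ be the fermionic creation operators, and let $\Omega=\prod_qa_q^*|\mathrm{vac}\rangle$ be the Fermi sea. The formula for $A_n^*$ reads
$$A_n^*(|p\rangle\otimes\xi)=\sum_{|p'|\le n}|p-p'\rangle\otimes a_{p'}^*\xi .$$
For $w\in D$ we have
$$
\langle w,\phi(E)w\rangle=\lim_{n\to\infty}\Big(g_n^{-1}\|w\|^2-\langle A_n^*w,(H_0-E)^{-1}A_n^*w\rangle\Big).\tag{12}
$$
In the expressions involving $A_n^*w$ below, $n$ is large and $|k|,|l|\le n$.

*The polaron.* Take $w=\sum_qc_q|q\rangle\otimes a_q\Omega$. Then $\|w\|=\|c\|$ and
$$
A_n^*w=\Big(\sum_qc_q\Big)|0\rangle\otimes\Omega+\sum_{k,q}c_q\,|q-k\rangle\otimes a_k^*a_q\Omega .
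$$
This is an expansion in orthonormal eigenvectors of $H_0-E$, with eigenvalues $\lambda$ and $h(k,q)-q^2+\lambda$. So (12) gives $\langle w,\phi(E)w\rangle=\langle c,P(\lambda)c\rangle$. Hence $\mu_\ell(\phi(E))\le\mu_\ell(P(\lambda))$, and A(2) gives the bound. If (10) holds, then $c_q=1/G_q$ is a null vector of $P(\lambda)$, so $\mu_1(P(\lambda))\le0$.

Each $G_q$ is continuous and strictly increasing in $\lambda$, and tends to $+\infty$. Thus $\mu_1(P(\lambda))$ increases continuously and strictly from $-\infty$ to $+\infty$ on $(0,\infty)$. At its zero the diagonal entries of $P(\lambda)$ are nonnegative, so $G_q>0$. A null vector satisfies $G_qc_q=\lambda^{-1}\sum_{q'}c_{q'}\ne0$, which gives (10). For larger $\lambda$ we have $P(\lambda)>0$, so (10) fails.

*The molecule.* For finitely supported $x$, take
$$w=|0\rangle\otimes\Omega+\sum_{k,q}x_{kq}\,|q-k\rangle\otimes a_k^*a_q\Omega .$$
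Then $\|w\|^2=1+\|x\|^2$ and
$$
A_n^*w=\sum_k(1-\sigma_k)\,|{-k}\rangle\otimes a_k^*\Omega+\sum_{k,l,q}x_{kq}\,|q-k-l\rangle\otimes a_l^*a_k^*a_q\Omega .
$$
The expectation of $(H_0-E)^{-1}$ in this vector is
$$\sum_k\frac{|1-\sigma_k|^2}{e_k}+\sum_{k,l,q}\frac{|x_{kq}|^2-\bar x_{kq}x_{lq}}{e_{klq}}.$$
So by (12), $\langle w,\phi(E)w\rangle$ equals
$$
Q(x)=\Big[G(\lambda,0)+\sum_k\frac{\sigma_k}{e_k}\Big]+\sum_{k,q}\bar x_{kq}\Big[\frac{1-\sigma_k}{e_k}+G_{kq}x_{kq}+\sum_l\frac{x_{lq}}{e_{klq}}\Big].
$$

Now let $x\in\ell^2$ solve (11), so that $Q(x)=0$. We have $(1/e_k)\in\ell^2$ and $0<1/e_{klq}\le C_\lambda J(k,l)$. Since $J$ is bounded on $\ell^2$, (11) also gives $(G_{kq}x_{kq})\in\ell^2$. Hence every sum in $Q(x)$ converges absolutely.

The finite truncations of $x$ therefore give vectors $w$ with $\|w\|\ge1$ and $\langle w,\phi(E)w\rangle\to0$. Thus $\mu_1(\phi(E))\le0$, and A(2) gives $\mu_1(H)\le E$. ∎
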